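\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Cyclic relations and classification for algebras of type (12221)]
{Cyclic relations and classification\\ for regular algebras of type (12221)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to Zhang twist, the four-dimensional Artin-Schelter regular domains with two generators of degree one, except those whose Nakayama automorphism is a scalar of order seven and whose graded automorphisms are all scalar. The list covers the Calabi-Yau case and every non-scalar Nakayama automorphism. All its members are strongly noetherian, Auslander regular and Cohen-Macaulay. We also show that the excepted case occurs.
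\end{abstract}
\maketitle

\section*{Introduction}

An Artin-Schelter regular domain of global dimension $4$ with two generators of degree one is said to be of \emph{type} (12221). Every noetherian regular algebra of this dimension with two such generators is a domain \cite{ATV2,LPWZ}. An algebra of type (12221) has a cubic relation $f$ and a quartic relation $g$. It also has a distinguished automorphism $\mu$, which up to sign and inversion is the matrix in its Frobenius data. Up to inversion $\mu$ is the Nakayama automorphism, so $\mu=1$ is the Calabi-Yau case.

Two parts of the classification are known. Lu, Palmieri, Wu and Zhang \cite{LPWZ} treated the case of a generic diagonal $\mu$, under a further generic condition, and the $\mathbb Z^2$-graded case. Shen, Zhou and Lu \cite{SZL} treated the case of a Jordan block, using computer algebra. Further examples are the normal extensions of Cassidy \cite{Ca} and of Chirvasitu, Kanda and Smith \cite{CKS}. For Koszul algebras with four generators, Ingalls \cite{In} has recently classified the case of distinct eigenvalues. In this paper we drop the generic conditions, the bigrading and the Jordan hypothesis. All computations are done by hand.

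Put $V=kx+ky$, $T=k\langle x,y\rangle$ and $A(f,g)=T/(f,g)$. For $z\in k$ with $z^7=1$, call $(f,g)\in V^3\times V^4$ a \emph{$z$-cyclic pair} if
$$fg\in(\rho-1)V^7,\qquad\text{where}\quad \rho(v_0v_1\cdots v_6)=z\,v_1\cdots v_6v_0 .$$
For $z=1$ this says that $fg$ is a sum of commutators. Call an algebra \emph{good} if it is strongly noetherian, Auslander-Gorenstein and Cohen-Macaulay.

\begin{theorem}\label{T1}
\begin{enumerate}
\item Every algebra of type $(12221)$ has a Zhang twist $A(f,g)$ with $(f,g)$ a $z$-cyclic pair for some $z$.
\item Let $(f,g)$ be $z$-cyclic. If the leading forms of $f$ and $g$ for the degree in $x$ define a good algebra of type $(12221)$, then so do $f$ and $g$.
\end{enumerate}
\end{theorem}

Part (2) is a variant of the criterion of \cite{SZL} which needs only the two relations, and no Gr\"obner basis.

For a cyclically invariant $w\in V^4$ write $w=x\,\partial_xw+y\,\partial_yw=XH X^t$, where $X=(x,y)$. Call $w$ \emph{nondegenerate} if the four entries of $H$, as bilinear forms, have no common zero on $\mathbb P^1\times\mathbb P^1$. Put $\omega=xy-yx$, and let $i$ and $\xi$ be primitive roots of unity of orders $4$ and $3$.

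\begin{theorem}\label{T2}
Let $A$ be of type $(12221)$. Assume that $\mu=1$, or that $A$ has a graded automorphism which is not scalar on $A_1$; the latter holds whenever $\mu$ is not scalar. Then, up to Zhang twists, $A$ is one of the algebras $A(f,g)$ below.

\smallskip\noindent
{\rm(I)} Algebras with $\mu=1$, where $a,b,c,d\in k$:
$$\small\begin{array}{l|l|l}
 &f&g\\ \hline
\mathcal A&\partial_xw\quad(w\text{ nondegenerate})&[x,\partial_yw]\\
\mathcal B_1&x^3+a(xy^2+y^2x)+byxy+cy^3\quad(ab\ne0)&[x,y^3]\\
\mathcal B_2&x^2y+xyx+yx^2+a(xy^2+y^2x)+byxy+cy^3&[x,y^3]\\
\mathcal B_3&x^3+y^3&[x^2,y^2]+c(xyxy-yxyx)\quad(c\neq0)\\
\mathcal B_4&xy^2+yxy+y^2x&[x^3,y]+ay\omega y\\
\mathcal C&[y,[y,x]]&[x,[x,\omega]]+a\omega^2+by\omega y+cy^4\\
\mathcal D&[x,y^2]&x^3y+x^2yx+xyx^2+yx^3+ax^4\\
&&\qquad{}+bxy^2x+cy(xy+yx)y+dy^4\\
\mathcal E&[u,y]\quad(u=xy-\xi yx)&x^3y-\xi yx^3+au^2+byuy+cy^4\\
\mathcal F&xy^2-iy^2x+ax^3&x^3y-ix^2yx-xyx^2+iyx^3
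\end{array}$$
{\rm(II)} Algebras with $\mu=z$, a primitive seventh root of unity. Here
$$f_s=z^4xy^2-syxy+y^2x,\qquad g_s=x^3y-(z^5+z^3s)x^2yx+(z^3+zs)xyx^2-zyx^3,$$
and the algebras are
$$\begin{array}{ll}
\mathcal X_1=A(f_s,\,g_s+y^4),\ \ s=z+z^3;&
\mathcal X_2=A(f_s,\,g_s+y\omega y),\ \ s=1+z^4;\\
\mathcal X_3=A(f_s+x^3,\,g_s),\ \ s=z^5+z^6;&
\mathcal X_4=A(f_s,\,g_s+(xy-zyx)^2),\ \ s=z^5+z^6.
\end{array}$$
Conversely, every algebra in {\rm(I)} and {\rm(II)} is of type $(12221)$.
\end{theorem}

\begin{theorem}\label{T3}
\begin{enumerate}
\item Every algebra covered by Theorem \ref{T2} is strongly noetherian, Auslander regular and Cohen-Macaulay.
\item Theorem \ref{T2} covers every algebra of type $(12221)$ defined over a subfield of $k$ with no primitive seventh root of unity, such as $\mathbb Q$.
\item All graded automorphisms of $\mathcal X_4$ are scalar, and no Zhang twist of $\mathcal X_4$ has $\mu=1$.
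\end{enumerate}
\end{theorem}

This falls short of the full classification in one case. We do not classify the algebras with $\mu$ a scalar of order $7$ and with only scalar automorphisms, and $\mathcal X_4$ shows that such algebras exist. The families above may overlap, and we do not determine the isomorphisms between their members.

Family $\mathcal A$ is due to \cite{Ca,CKS}, whose normal extensions also meet other families in the list. The Jordan type algebras of \cite{SZL} are twists of members of $\mathcal C$. Quartic relations like that of $\mathcal B_3$ also appear in dimension five \cite{WW,ZL}. The idea of simplifying $\mu$ by twisting comes from \cite{RRZ}, and is used in \cite{In} together with a semicontinuity argument. For $z=1$, the cyclic condition is an instance of the master equation for superpotentials in \cite{VdB}. We give direct proofs of the forms we need.

Section 1 collects known facts, and Section 2 proves Theorem \ref{T1}. In Section 3 we write the cyclic condition as a linear system, which is solved in Section 4. Section 5 proves the converse part of Theorem \ref{T2} and Theorem \ref{T3}.

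The field $k$ is algebraically closed of characteristic $0$, and all automorphisms are graded. Inequalities of power series are coefficientwise.

\section{Preliminaries}

\subsection{Algebras of type (12221)}
By \cite[Proposition 1.4]{LPWZ}, the trivial module over such an algebra $A$ has the minimal resolution
\begin{equation}
0\to A(-7)\to A(-6)^{2}\to A(-3)\oplus A(-4)\to A(-1)^2\to A\to k\to0. \tag{$*$}
\end{equation}
Hence $H_A=1/p$, where $p=(1-t)^2(1-t^2)(1-t^3)$. In particular $\dim A_5=16$ and $\dim A_6=23$. As $A$ is a domain, $f$ is not a product.

The relations of $A$ cannot both lie in one of the ideals
\begin{equation}
(x^3,y^2),\qquad(x^3,y^3,yxy),\qquad(y^3,xyx,yxy),\qquad(y^2,yxy).\tag{M}
\end{equation}
Indeed, the corresponding quotients of $T$ contain the free algebras on $\{xy,x^2y\}$, $\{x^2y,x^2y^2\}$, $\{x^2y^2,x^3y^2\}$ and $\{x^2y,x^3y\}$.

If $\sigma$ is an automorphism of $A=T/I$, let $\Phi$ act on $V^n$ by $1\otimes\sigma\otimes\cdots\otimes\sigma^{n-1}$. Then $A^\sigma=T/\Phi(I)$ is a \emph{Zhang twist} of $A$. Twisting preserves goodness and the type \cite{Zh1}.

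\subsection{Good algebras}
Let $B$ be connected graded. We use the following results.
\begin{enumerate}
\item[(G1)] Let $c$ be a homogeneous normal element of positive degree. If $B/(c)$ is strongly noetherian, so is $B$. If $c$ is regular, then $B$ is good if and only if $B/(c)$ is \cite[Proposition 4.9]{ASZ}, \cite[Theorem 5.10]{Le}.
\item[(G2)] If $B$ has an $\mathbb N$-filtration with $\gr B$ connected and good, then $B$ is good \cite[Proposition 4.10]{ASZ}, \cite[Lemma 4.4]{StZ}.
\item[(G3)] Suppose that $B$ is noetherian of finite global dimension and has \emph{enough normal elements}: every graded prime factor other than $k$ has a nonzero homogeneous normal element of positive degree. Then $B$ is Auslander regular and Cohen-Macaulay \cite{Zh2}.
\item[(G4)] A good algebra of finite global dimension is a domain \cite[Theorem 4.8]{Le}.
\item[(G5)] If $w$ is nondegenerate, then $J(w)=T/(\partial_xw,\partial_yw)$ is regular of dimension $3$ and good, with Hilbert series $(1-t^3)/p$ \cite{ATV1,Le,ASZ}.
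\item[(G6)] Let $f=xy^2+a_1yxy+a_2y^2x$ and
$$g^{(3)}=x^3y+(a_1-a_2^{-1})x^2yx+(a_2^2-a_1)xyx^2-a_2yx^3.$$
Then $A(f,g^{(3)})$ is good and of type (12221) in each of the cases
$$\text{(i) } a_2=1,\qquad\text{(ii) } a_1=0,\ a_2^4=1,\qquad\text{(iii) } a_1=a_2^2,\ a_2^3=1.$$
These algebras occur in \cite[Theorems A and C]{LPWZ}.
\end{enumerate}
When we filter by the degree in $x$, we give $x,y$ the weights $2,1$, so that (G2) applies. The degree in $y$ is treated in the same way.

\section{Cyclic pairs and the regularity criterion}

\subsection{The automorphism $\mu$}
Let $A=T/I$ be of type (12221), with $I=(f,g)$. Lift the maps in the resolution $(*)$ of $k_A$ to matrices $X=(x,y)$, $M$, $N$, $X'$ over $T$, with $XM=(f,g)$. The dual complex is a minimal resolution of ${}_Ak$. So the entries of $X'$ form a basis of $V$, and
$$NX'=(g',\lambda f)^t,\qquad g'=\lambda'g+fl_1+l_2f,\qquad\lambda\lambda'\ne0,\quad l_1,l_2\in V.$$

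Let $P$ be the free $T$-bimodule on symbols $F,G$ of degrees $3,4$. Define $\partial:P\to I$ by $F\mapsto f$ and $G\mapsto g$. We have $\dim P_5=16=\dim I_5$ and $\dim P_6=44=\dim I_6+3$. Hence $\partial$ is injective in degree $5$, and its kernel $Z$ in degree $6$ has dimension $3$. It contains $K=Ff-fF$.

Lift $MN$ to a matrix $U$ over $P_5$, and put $G'=\lambda'G+Fl_1+l_2F$. The entries of
$$S=(F,G)N-XU\qquad\text{and}\qquad S'=M(G',\lambda F)^t-UX'$$
lie in $Z$. A linear relation modulo $K$ between the entries of $S$ would make the columns of $N$ dependent over $k$ in $A$, contrary to minimality. So these entries form a basis of $Z/kK$. The same holds for $S'$, using the rows of $M$.

For $\mu\in GL(V)$, let $\rho=\rho_\mu$ remove the first letter $v$ of a word and append $\mu(v)$. There is a unique $\mu$ such that
\begin{equation}\label{mu}
\rho(XS')=SX'+Kl_3\quad\text{for some }l_3\in V.
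\end{equation}
This is the only description of $\mu$ used in the proofs.

\begin{lemma}\label{cyc}
The map $\mu$ induces an automorphism of $A$, and $\mu(fg)\equiv fg$ modulo $f^2V+fVf$. If $\mu$ is a scalar $z$, then $z^7=1$, and $g$ can be chosen so that $(f,g)$ is $z$-cyclic.
\end{lemma}
\begin{proof}
Write $-XUX'=F_1+F_2+F_3+G_1+G_2$, where the subscript is the number of letters before the symbol. Then
$$SX'=Fg'+\lambda Gf-XUX',\qquad XS'=fG'+\lambda gF-XUX'.$$
Comparing the positions of the symbols in \eqref{mu} gives
\begin{gather*}
G_2=\rho(\lambda'fG),\qquad G_1=\rho G_2,\qquad\lambda Gf=\rho G_1,\\
F_3=\rho(\lambda gF+fl_2F)+fFl_3,\quad F_2=\rho(F_3+fFl_1),\quad F_1=\rho F_2,\quad F(g'+fl_3)=\rho F_1.
\end{gather*}
The first line gives $\lambda'\mu(f)=\lambda f$. The second gives $\lambda\mu(g)\equiv\lambda'g$ modulo $fV+Vf$. This proves the first assertion, and shows that $z^7=1$ if $\mu=z$.

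The space $D=(\rho-1)V^7+f^2V$ contains $fVf$. By the displayed formulas, $\partial$ sends each of the seven terms $Fg'$, $F_1$, $F_2$, $F_3$, $\lambda Gf$, $G_1$, $G_2$ of $SX'$ to $\lambda gf$ modulo $D$. Since $\partial S=0$, we get $7\lambda gf\in D$, and so $fg\in D$. Thus $f(g+fl)\in(\rho-1)V^7$ for some $l\in V$.
\end{proof}

\begin{lemma}\label{tw}
The automorphism $\mu$ depends only on $A$. If an automorphism $\sigma$ commutes with $\mu$, then $\mu(A^\sigma)=\eta^{-1}\sigma^7\mu$, where $\eta$ is the scalar by which $\sigma$ acts on $\Tor^A_4(k,k)$.
\end{lemma}
\begin{proof}
Put $Y=I_5V\cap VI_5$ and $Y_0=VI_4V+kf^2$. Subtracting the lift in $VP_5$ from the lift in $P_5V$ gives an isomorphism $Y/Y_0\cong Z/kK$. It sends $XMN$ to $S$ and $MNX'$ to $-S'$. So with $W=XMNX'=fg'+\lambda gf$, equation \eqref{mu} becomes
\begin{equation}\label{W}
\rho_\mu(W)+W\in Y_0V.
\end{equation}
The class of $W$ spans the line $\Tor_4^A(k,k)=(I^2\cap VIV)_7/(Vf^2+f^2V)$ (see \cite{Go}), and \eqref{W} depends only on this class. This proves the first assertion. The map $\Phi$ carries all these subspaces to the corresponding ones for $A^\sigma$. Since $\Phi\rho_\mu=\rho_{\sigma^7\mu}\Phi\sigma^{-1}$ on $V^7$, the formula follows.
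\end{proof}

\begin{proposition}\label{red}
Every algebra $A$ of type $(12221)$ has a twist with scalar $\mu$. If $A$ is $\mathbb Z^2$-graded by the degrees in $x$ and $y$, it has a twist with $\mu=1$. If $\mu$ is not scalar, the twist can be chosen to have a non-scalar automorphism.
\end{proposition}
\begin{proof}
Suppose that $A$ is $\mathbb Z^2$-graded, and let $j$ be the degree of $fg$ in $x$. Then $1\le j\le6$, because $f$ is not a cube. Since $\mu$ commutes with the torus, $\mu=\mathrm{diag}(\mu_1,\mu_2)$, and $\mu_1^j\mu_2^{7-j}=1$ by Lemma \ref{cyc}. Twisting by $\mathrm{diag}(s,1)$ multiplies $\mu$ by $\mathrm{diag}(s^{7-j},s^{-j})$. As $j$ and $7-j$ are coprime, some $s$ gives $\mu=1$.

Now let $\mu$ be any non-scalar map. If it is not semisimple, let $\mu_u$ be its unipotent part. Then $\sigma=\mu_u^{-1/7}$ lies in the algebraic group $\mathrm{Aut}(A)$, and $\sigma^7\mu$ is scalar. If $\mu$ is diagonal of order at least $5$ in $PGL(V)$, it separates the bidegrees in $V^3$ and in $V^4$, so $A$ is $\mathbb Z^2$-graded. If its order is $2$, $3$ or $4$, take a power $\sigma$ of $\mu$ with $\sigma^7\mu$ scalar. In each case the twist retains a non-scalar automorphism.
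\end{proof}

\subsection{The regularity criterion}
Conversely, let $(f,g)$ be any $z$-cyclic pair and $A=A(f,g)$. Then $\sum_{n=0}^6\rho^n(fg)=0$. The terms with $n\ne0,3$ lie in $VIV$, and hence so does $W=fg+z^3gf$. Define $M,N$ by $XM=(f,g)$ and $NX^t=(g,z^3f)^t$. Then $MN=0$ in $A$, so $X,M,N,X^t$ form a complex $\mathbf K$ of the shape $(*)$.

The complex $\mathbf K$ is exact at $A$ and at $A(-1)^2$. Its dual is the analogous complex of left modules. Therefore the homology of $\mathbf K$ at $A(-7)$ and $A(-6)^2$ is $\Ext^0_A({}_Ak,A)$ and $\Ext^1_A({}_Ak,A)$. If $A$ is of type (12221), then $\mu=z$ by \eqref{W}, since
$$\rho W+W=-(\rho^2+\rho^5+\rho^6)(fg)\in Y_0V.$$

\begin{proposition}\label{crit}
Let $(f,g)$ be a $z$-cyclic pair and $A=A(f,g)$.
\begin{enumerate}
\item If $H_A=1/p$ and $\Ext_A^n(k,A)=0$ for $n=0,1$ on both sides, then $\mathbf K$ is exact and $A$ is Artin-Schelter regular.
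\end{enumerate}
Suppose further that $(f,g)$ lies in an irreducible family of $z$-cyclic pairs, one of which defines an algebra of type $(12221)$.
\begin{enumerate}\setcounter{enumi}{1}
\item We have $H_A\ge1/p$.
\item Let $c\in A_m$ be central, and let $C$ be good with $H_C=(1-t^m)/p$. Suppose that $C$ maps onto $A/(c)$, or onto its associated graded algebra for the degree in $x$ or $y$. Then $A$ is good and of type $(12221)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The complex $\mathbf K$ has homology at most in the middle term, and this vanishes by the Euler characteristic. The dual complex is exact by symmetry.

(2) By (1), $\mathbf K$ is exact for the distinguished member. Suppose that the components of degree less than $n$ have the dimensions given by $1/p$ in a neighbourhood of this member. There the degree $n$ part of $A(-7)\to\cdots\to A(-1)^2$ is a complex of vector bundles with cokernel $A_n$. Exactness is an open condition, so $A_n$ has the expected dimension in a smaller neighbourhood. By induction, $1/p$ gives the generic dimension in each degree. Now apply upper semicontinuity.

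(3) We have $1/p\le H_A\le H_{A/(c)}/(1-t^m)\le H_C/(1-t^m)=1/p$. So $c$ is regular and the map from $C$ is an isomorphism. By (G1) and (G2), $A$ is good. It has GK-dimension $4$, so $\Ext^n_A(k,A)=0$ for $n<4$. Apply (1) and (G4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (1) follows from Proposition \ref{red} and Lemma \ref{cyc}. For (2), rescaling $x$ puts $(f,g)$ in a family over $\mathbb A^1$ whose special member is the pair of leading forms. Hence $H_A\ge1/p$. The algebra defined by the leading forms maps onto $\gr A$, so it equals $\gr A$. Conclude as in Proposition \ref{crit}(3).
\end{proof}

\section{The equations for cyclic pairs}

\subsection{The linear system}
Encode a word by the product of the variables $t_n$ over the positions $n$ occupied by $x$. We use the positions $0,1,2$ for $f$ and $3,4,5,6$ for $g$, and write
\begin{align*}
f&=ey^3+a_0xy^2+a_1yxy+a_2y^2x+b_0yx^2+b_1xyx+b_2x^2y+hx^3,\\
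g&=c+\sum c_nt_n+\sum_{m<n}c_{mn}t_mt_n+\sum d_n\frac{t_3t_4t_5t_6}{t_n}+d\,t_3t_4t_5t_6 .
\end{align*}
Modulo $(\rho-1)V^7$, adding $1$ to all indices in $\mathbb Z/7$ multiplies a monomial by $z$. The orbits of $t_0$, $t_0t_1$, $t_0t_2$, $t_0t_3$, $t_0t_1t_2$, $t_0t_1t_3$, $t_0t_2t_3$, $t_0t_1t_4$, $t_0t_2t_4$ give the equations
{\small
\begin{align}
&c(a_0+za_1+z^2a_2)+e(z^3c_3+z^4c_4+z^5c_5+z^6c_6)=0,\tag{1}\\
&z^6a_0c_6+z^2a_2c_3+c(zb_0+b_2)+e(z^3c_{34}+z^4c_{45}+z^5c_{56})=0,\tag{2a}\\
&z^5a_0c_5+a_1(zc_3+z^6c_6)+z^2a_2c_4+cb_1+e(z^3c_{35}+z^4c_{46})=0,\tag{2b}\\
&a_0(c_3+z^4c_4)+a_1(zc_4+z^5c_5)+a_2(z^2c_5+z^6c_6)+z^3ec_{36}=0,\tag{2c}\\
&z^5a_0c_{56}+z^2a_2c_{34}+zb_0c_3+z^6b_2c_6+hc+e(z^4d_3+z^3d_6)=0,\tag{3a}\\
&z^4a_0c_{45}+z^5a_1c_{56}+z^2a_2c_{35}+zb_0c_4+z^6b_1c_6+b_2c_3+z^3ed_5=0,\tag{3b}\\
&z^4a_0c_{46}+za_1c_{34}+z^2a_2c_{45}+z^6b_0c_6+b_1c_3+z^5b_2c_5+z^3ed_4=0,\tag{3c}\\
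&a_0(z^3c_{34}+z^6c_{36})+z^4a_1c_{45}+a_2(z^2c_{36}+z^5c_{56})+zb_0c_5+b_2c_4=0,\tag{3d}\\
&z^3a_0c_{35}+a_1(zc_{35}+z^6c_{36}+z^4c_{46})+z^2a_2c_{46}+b_1(c_4+z^5c_5)=0.\tag{3e}
\end{align}}%
Interchanging $x$ and $y$ gives equations $(1')$--$(3\mathrm e')$, by the exchanges
$$e\leftrightarrow h,\quad a_n\leftrightarrow b_n,\quad c\leftrightarrow d,\quad c_n\leftrightarrow d_n,\quad c_{34}\leftrightarrow c_{56},\quad c_{35}\leftrightarrow c_{46},\quad c_{36}\leftrightarrow c_{45}.$$
The pair is $z$-cyclic exactly when all these hold, together with $ec=hd=0$ if $z=1$.

For fixed $f$ we call such a $g$ a \emph{solution}. The elements $fv-z^3vf$, with $v\in V$, are the \emph{trivial} solutions. Adding one to $g$ does not change $A(f,g)$. A \emph{translation} is a substitution $x\mapsto x+ry$, that is, $t_n\mapsto t_n+r$.

\subsection{Cubic relations of degree one in $x$}

\begin{lemma}\label{tab}
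Let $f=xy^2+a_1yxy+a_2y^2x$ with $a_2\neq0$, and let $\lambda_1,\lambda_2$ be the roots of $1+a_1\lambda+a_2\lambda^2$. Put $u=xy-a_2yx$. For $z=1$, nontrivial solutions homogeneous of degree $j$ in $x$ exist exactly in the following cases.
$$\begin{array}{c|l|l}
j&\text{condition}&\text{solution}\\ \hline
0&1\in\{\lambda_1,\lambda_2\}&y^4\\
1&1\in\{\lambda_1,\lambda_2,\lambda_1\lambda_2\}&yuy\\
2&1\in\{\lambda_1,\lambda_2,\lambda_1^2\lambda_2,\lambda_1\lambda_2^2\}&u^2\ \text{ if }1\in\{\lambda_1,\lambda_2\}\\
3&\text{{\rm(i)}, {\rm(ii)} or {\rm(iii)} of {\rm(G6)}}&g^{(3)}\\
4&f=[x,y^2]&x^4
\end{array}$$
Modulo trivial solutions each is unique up to a scalar, with one exception: for $f=[x,y^2]$ and $j=2$ a basis is $xy^2x$, $xyxy+yx^2y+yxyx$.

For general $z$, put $s=z,z^4,z^5,z^2,z^3$ for $j=0,1,2,3,4$. The twist $t_n\mapsto s^nt_n$ reduces the problem to $z=1$ and replaces the roots by $\lambda_1/s,\lambda_2/s$.
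\end{lemma}
\begin{proof}
The cases $j=0$ and $j=4$ are read off from (1), $(2\mathrm a')$ and $(2\mathrm b')$.

For $j=1$, arrange $c_3=0$. Then (2a) and (2b) give $g\in kyuy$, and (2c) becomes $(1-a_2)(1+a_1+a_2)=0$.

For $j=2$, arrange $c_{34}=0$. Then (3a)--(3c) give $c_{56}=0$, $c_{45}=-a_2c_{35}$ and $c_{46}=a_2^2c_{35}$. The remaining equations are
$$(1+a_2)c_{36}=a_1a_2c_{35},\qquad a_1c_{36}+(1+a_2^3+a_1+a_1a_2^2)c_{35}=0.$$
Their determinant is $(1+a_1+a_2)(1+a_1a_2+a_2^3)$, and they vanish identically only for $f=[x,y^2]$.

For $j=3$, equations $(3\mathrm a')$--$(3\mathrm c')$ give $g\in kg^{(3)}$. Then $(3\mathrm e')$ and $(3\mathrm d')$ become $a_1(a_2^3-1)=0$ and $a_1a_2(1-a_2)=1-a_2^4$.

The last assertion holds because $s^7=1$, $s^{j+1}=z$, and $fg$ has degree $j+1$ in $x$.
\end{proof}

\begin{lemma}\label{low}
Let $A(f,g)$ be of type $(12221)$, with $f$ of degree at most $1$ in $x$. Then $a_0a_2\ne0$, and $g$ has degree at least $3$ in $x$.
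\end{lemma}
\begin{proof}
We have $a_0a_2\neq0$ because $f$ is not a product. The domain $A$ has finite GK-dimension, so it is an Ore domain. In its quotient division ring put $\tau_n=y^nxy^{-n-1}$. A word of length $m$ equals the corresponding ordered product of the $\tau_n$, multiplied by $y^m$. The relation $f$ gives $a_0\tau_n+a_1\tau_{n+1}+a_2\tau_{n+2}+e=0$. So each $\tau_n$ is an affine function of $\tau_0,\tau_1$, and also of $\tau_2,\tau_3$.

Consider the part of $V^4/(fV+Vf)$ of degree at most $2$ in $x$. These substitutions map it onto the noncommutative polynomials of degree at most $2$ in two variables. Both spaces have dimension $7$, so the map is bijective. Thus, if $g$ has degree at most $2$ in $x$, then $\tau_0,\tau_1$ satisfy a nonzero relation of degree at most $2$.

The domain they generate then has at most quadratic growth. For a quadratic part of rank $2$ this follows by passing to the associated graded algebra, and in the other cases the domain is commutative. Hence $\dim A_m=O(m^2)$, contrary to $H_A=1/p$.
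\end{proof}

\section{Classification}

In this section $(f,g)$ is $z$-cyclic and $A=A(f,g)$ is of type (12221).

Suppose first that $z=1$. Let $\bar f,\bar g$ be the images in $k[x,y]$. Then $\bar f\bar g=0$. Call an element of $T$ \emph{reversible} if it is fixed by the reversal of words, and \emph{anti-reversible} if it changes sign. The anti-reversible part of $f$ has the form $xly-ylx$ with $l\in V$. We choose the basis so that $l\in ky$, and write $b=b_0=b_2$. Then $f$ is reversible if and only if $\delta=a_0-a_2$ is zero.

\subsection{The case $z=1$ with $f$ not reversible}\label{nonrev}

\subsubsection*{Case 1: $h=b=b_1=0$}
By Lemma \ref{low}, the leading form of $g$ has degree $3$ or $4$ in $x$. By Lemma \ref{tab} we may take $a_0=1$ and
$$(a_1,a_2)=(0,-i),\quad(\xi^2,\xi)\quad\text{or}\quad(0,-1).$$
In the first case a translation makes $e=0$. In the other two cases the leading form of $g$ has nonzero image in $k[x,y]$, so $\bar f=ey^3$ vanishes. Thus $g$ is a sum of solutions from Lemma \ref{tab}. The first two cases give $\mathcal F$ with $a=0$, and $\mathcal E$.

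In the third case $f=[x,y^2]$, and modulo $(y^2)$ we have
$$g\equiv\alpha_4x^4+\alpha_3(x^3y+x^2yx+xyx^2+yx^3)+\alpha_2(xyxy+yx^2y+yxyx).$$
A translation fixes $f$ and replaces $\alpha_2$ by $\alpha_2+2r\alpha_3+r^2\alpha_4$. So we may assume $\alpha_2=0$. Then $\alpha_3\ne0$ by (M), and we obtain $\mathcal D$.

\subsubsection*{Case 2: $\bar f=0$ and $b\ne0$}
After a translation and scaling, $f=[x,q]$ with $q=y^2+\omega$. Suppose that a solution has $c=d=c_{34}=c_{36}=c_3+c_6=0$. Equations (2a), (2b), (3a), (3d) give $c_{56}=0$ and $c_n=0$ for all $n$. Equations (3b), (3c), $(3\mathrm e')$ give $c_{35}=c_{45}=c_{46}=0$. Equations $(2\mathrm a')$ and $(3\mathrm a')$--$(3\mathrm c')$ give $d_n=0$ for all $n$.

So the solutions form a space of dimension at most $5$. It is spanned by the trivial solutions and by $x^4$, $x^2q+xqx+qx^2$, $q^2$. Hence $g$ is a quadratic form in the commuting elements $x^2$ and $q$. It factors, which is impossible in a domain.

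\subsubsection*{Case 3: $\bar f\ne0$ and $(h,b,b_1)\ne0$}
Now $\bar g=0$. Adding trivial solutions, we arrange $c_3+c_6=0$ and $c_{36}=c_{45}$. Put
$$\alpha=c_{34}+c_{56},\quad\beta=c_{35}+c_{46},\quad\gamma=c_{36},\quad\pi=d_3+d_6.$$
Then $c=d=c_4+c_5=0$, $d_4+d_5=-\pi$ and $\alpha+\beta+2\gamma=0$. Equations (2a), (2b), (3a), (3e), $(3\mathrm a')$, $(3\mathrm d')$ become
\begin{equation}\label{det}
\begin{aligned}
\delta c_3&=e(\alpha+\gamma),&\delta c_{56}&=-a_2\alpha-e\pi,&\delta d_3&=-a_2\pi-b\alpha,\\
\delta c_4&=e\beta,&\delta c_{35}&=-a_2\beta-a_1(\beta+\gamma),&\delta d_5&=a_2\pi+b\beta-b_1\gamma.
\end{aligned}
\end{equation}
So $\alpha,\beta,\gamma,\pi$ determine $g$. Equations $(2\mathrm a')$--$(2\mathrm c')$, (3a)$+$(3d) and $(3\mathrm e')$ become
\begin{gather}
h(\alpha+\gamma)=-b\pi,\qquad h\beta=(b-b_1)\pi,\qquad h\gamma=b_1\pi,\label{h}\\
(a_0+a_2)(\alpha+\gamma)+a_1\gamma+e\pi=0,\qquad(b+b_1)\beta+b_1\gamma=a_1\pi.\label{two}
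\end{gather}

\emph{Suppose that $h\ne0$.} We may take $h=1$ and, by a translation, $b_1=0$. By \eqref{h} we can scale $g$ so that $(\alpha,\beta,\gamma,\pi)=(-b,b,0,1)$. Then \eqref{two} gives $e=(a_0+a_2)b$ and $a_1=b^2$. Substituting \eqref{det} in (3b) and $(3\mathrm b')$ gives
$$a_0a_2b=0,\qquad a_0^2+a_2^2=0.$$
As $\delta\ne0$, we get $b=a_1=e=0$, and $A$ belongs to $\mathcal F$.

\emph{Suppose that $h=0$.} Then $\pi=0$ by \eqref{h}. Using \eqref{det} and \eqref{two}, equation (3b) becomes
$$\big(a_0\delta+a_1a_2-e(b+b_1)\big)\gamma=a_2^2\beta.$$
If $\gamma=0$, then $\alpha=-\beta\ne0$. This forces $a_2=a_0+a_2=0$, contrary to $\delta\neq0$. So we take $\gamma=1$ and put $\theta=\alpha+1$. By \eqref{two}, $b=-\theta(b+b_1)$, so $b+b_1\ne0$.

After a translation and scaling we may therefore assume $a_2=0$ and $a_0=b+b_1=1$. Then $a_1=b=-\theta$ and $e=1$. Put
$$v=x+y,\qquad q=y^2-\theta xy+yx,\qquad r=q+(1-\theta)x^2.$$
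With these values, and with \eqref{det}, we have
$$f=vr-rx,\qquad g=yry-rq+(1-\theta)fx.$$
So $vr=rx$ and $yry=rq$ in $A$. The identities $xy=(1-\theta)v^2+\theta yv-r$ and $\theta xy=yv-q$ hold in $T$. They give
$$xrq=xy\,ry=(1-\theta)rx^2y+yr(yv-q)-r^2y=rqx-yrq.$$
Hence $rxq=vrq=rqx$. It follows that $0=r[q,x]=r[r,x]=ryr$, a contradiction.

\subsection{The case $z=1$ with $f$ reversible}\label{rev}
Write $a=a_0=a_2$. Interchanging the first two tensor factors of $f$ changes it by $\omega m$, up to sign, where $m=(a-a_1)y+(b_1-b)x$. We choose the basis so that $m\in ky$, that is, $b_1=b$. If $\bar f=0$, then $f$ is a multiple of $[y,[y,x]]$, and Lemmas \ref{tab} and \ref{low} give $\mathcal C$. From now on $\bar f\ne0$.

The reversible and anti-reversible parts of a solution are solutions. We claim that a reversible solution is zero. Since it vanishes in $k[x,y]$, it satisfies
\begin{gather*}
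c=d=0,\qquad c_3=c_6=-c_4=-c_5,\qquad d_3=d_6=-d_4=-d_5,\\
c_{34}=c_{56},\qquad c_{35}=c_{46},\qquad2c_{34}+2c_{35}+c_{36}+c_{45}=0.
\end{gather*}
\begin{itemize}
\item If $h\neq0$, translate so that $b=0$. Equations $(2\mathrm a')$--$(2\mathrm c')$ give $c_{35}=c_{45}=0$ and $c_{36}=-2c_{34}$. Equations $(3\mathrm d')$, $(3\mathrm e')$, $(3\mathrm b')$ give $ad_3=a_1d_3=c_3=0$. Equations (2a), (3d), (3e), (3a) give $ec_{34}=ac_{34}=a_1c_{34}=ed_3=0$. As $(a,a_1,e)\ne0$, we get $c_{34}=d_3=0$.
\item If $h=0$ and $b\neq0$, then $(2\mathrm a')$, $(3\mathrm a')$, (3a) give $d_3=c_{34}=c_3=0$. Equations $(3\mathrm b')$, $(3\mathrm e')$ give $c_{36}=-c_{35}$ and $c_{45}=-4c_{35}$. Hence $c_{35}=0$.
\item If $h=b=0$, then $a\ne0$. Equations $(3\mathrm a')$, (3a), (3b) give $d_3=c_{34}=0$ and $c_{45}=c_{36}=-c_{35}$. Equations (2a), (2c), (3d) give $2ac_3=ec_{35}=-2a_1c_3$ and $(2a+a_1)c_{35}=0$. If $c_{35}\ne0$, then $2a+a_1=e=0$, contrary to $\bar f\ne0$. So $c_{35}=c_3=0$.
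\end{itemize}
This proves the claim. Thus $g$ lies in the six-dimensional space of anti-reversible quartics, which has coordinates $c_3,c_4,c_{34},c_{35},d_3,d_4$. On this space (3b) and $(3\mathrm b')$ read
\begin{equation}\label{anti}
ac_{35}-a_1c_{34}+bc_4-ed_4=0,\qquad b(c_{34}-c_{35})+ad_4+(a-a_1)d_3-hc_4=0.
\end{equation}

\emph{Suppose that $a=a_1$.} Then $f$ is a symmetric tensor and is not a cube. So we may take $f=xy^2+yxy+y^2x$ or $f=x^3+y^3$. In the first case Lemmas \ref{tab} and \ref{low} give $\mathcal B_4$. In the second, \eqref{anti} gives $c_4=d_4=0$. Modulo trivial solutions, $g$ is then a combination of $[x^2,y^2]$ and $xyxy-yxyx$. Both coefficients are nonzero by (M), and we obtain $\mathcal B_3$.

\emph{Suppose that $a\ne a_1$.} The two equations \eqref{anti} are independent. Since $b_1=b$, we have $f=\partial_xw$ for a cyclically invariant $w$, unique up to adding a multiple of $y^4$. The identity $[x,\partial_xw]+[y,\partial_yw]=0$ shows that $[x,\partial_yw]$ is a solution, and varying $w$ shows that $[x,y^3]$ is one. The four solutions
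$$[x,\partial_yw],\qquad[y,f],\qquad[x,f],\qquad[x,y^3]$$
are independent, as one sees by evaluating $d_4$, $c_4$, $c_{34}-c_{35}$, $c_3$ in turn. So we may assume that $g=[x,y^3]$, or that $g=[x,\partial_yw]$ for a suitable $w$.

Let $g=[x,y^3]$. Then $(h,b)\ne0$ by Lemma \ref{low}. If $h=0$ we obtain $\mathcal B_2$. If $h\ne0$, translate so that $b=0$. Then $aa_1\ne0$ by (M), and we obtain $\mathcal B_1$.

Let $g=[x,\partial_yw]$, so that $A$ maps onto $J(w)$. Suppose that $w$ is degenerate (compare \cite{MU}). In some basis, $xy$ or $x^2$ then occurs in no word of $w$. In the first case $w\in kx^4+ky^4$. In the second, $w$ is a combination of the cyclic sums of $xyxy$, $xy^3$ and $y^4$, and after a translation one of the first two is absent. In every case the relations of $J(w)$ lie in one of the ideals (M), which is impossible. So $A$ belongs to $\mathcal A$.

\subsection{The case $z\ne1$}\label{znot1}
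Assume that $A$ has a non-scalar automorphism. We show that $A$ is $\mathbb Z^2$-graded or is in list (II). The algebraic group $\mathrm{Aut}(A)$ contains all translations for some basis, or contains a diagonal element of prime order $n$ in $PGL(V)$. After a change of basis we are in one of the following cases:
\begin{enumerate}
\item[(a)] all translations are automorphisms;
\item[(b)] $f=a_0xy^2+a_1yxy+a_2y^2x$;
\item[(c)] $n=3$ and $f=x^3+y^3$;
\item[(d)] $n=2$ and $f=x^3+a_0xy^2+a_1yxy+a_2y^2x$, with $g$ even or odd in $x$.
\end{enumerate}

\subsubsection*{Cases (a) and (b)}
We apply Lemma \ref{tab}. In cases (ii) and (iii) of degree $3$, each root is $z^2$ times a $24$th root of unity. In degree $4$ the roots are $\pm z^3$. The conditions in the degrees $0$, $1$, $2$ are, respectively,
$$z\in\{\lambda_1,\lambda_2\};\qquad z^4\in\{\lambda_1,\lambda_2\}\text{ or }\lambda_1\lambda_2=z;\qquad z^5\in\{\lambda_1,\lambda_2\}\text{ or }z\in\{\lambda_1^2\lambda_2,\lambda_1\lambda_2^2\}.$$
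So in the cases just mentioned no root equals $1$, and nontrivial solutions exist in only one degree. Case (i) of degree $3$ is $\lambda_1\lambda_2=z^4$, which gives the pair $(f_s,g_s)$ with $s=\lambda_1+\lambda_2$.

Let $\Delta$ be the derivation with $\Delta x=y$ and $\Delta y=0$. The coefficient of $yx^2y$ in $\Delta g_s$ is $1-z\ne0$. This word occurs in no element of $fV+Vf$ when $f$ has degree $1$ in $x$.

In case (a) we have $\Delta f=0$ and $\Delta g\in fV+Vf$. So $f\in ky^3+ky\omega+k\omega y$, and one root is $1$. By Lemma \ref{low} and the first paragraph, the leading form of $g$ is a multiple of $g_s$. This contradicts the second paragraph.

In case (b), the homogeneous components of $g$ are solutions. If $A$ is not $\mathbb Z^2$-graded, at least two are nontrivial, and one has degree at least $3$. Hence $\lambda_1\lambda_2=z^4$, and the roots are $\{z,z^3\}$, $\{1,z^4\}$ or $\{z^5,z^6\}$. The first pair has the further solution $y^4$, and the third has $(xy-zyx)^2$. The second has $y\omega y$ and $\Delta g_s$, and the latter is removed by a translation. After scaling $x$ we obtain $\mathcal X_1$, $\mathcal X_4$ and $\mathcal X_2$.

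\subsubsection*{Case (c)}
Equations (2a)--(2c) and their primed forms give $c_{mn}=0$ for all $m,n$. Equations (3b), (3c) and their primed forms give $c_4=c_5=d_4=d_5=0$. By (1), (3a) and their primed forms, $g$ is trivial. So this case does not occur.

\subsubsection*{Case (d), $g$ even}
Adding a trivial solution, we arrange $d=0$. Then $(2\mathrm a')$--$(2\mathrm c')$ give
$$c_{56}+zc_{36}+z^2c_{34}=0,\qquad c_{46}=-zc_{35},\qquad c_{45}=0.$$

If $a_1=0$, then $a_0a_2\ne0$, and (3b) gives $c_{35}=0$. So $f$ and $g$ lie in $k\langle x,y^2\rangle$. The algebra $k\langle x,y^2\rangle/(f)$ is an Ore extension of $k[x]$, and $g$ is nonzero in it. Hence $x$ and $y^2$ generate in $A$ a graded domain of GK-dimension at most $1$. Its homogeneous components have dimension at most $1$, so $x^2$ and $y^2$ are proportional, which is false.

If $a_1\ne0$, then (3a)--(3c) allow us to scale $g$ so that
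$$c_{35}=a_1,\quad c_{34}=z^4a_0,\quad c_{56}=-z^4a_2,\quad c_{36}=z^3a_2-z^5a_0,\quad c=(z^2-z^6)a_0a_2.$$
Equations (3d) and (3e) become
\begin{gather*}
(1-z^4)a_0^2+(z^2-1)a_0a_2+(z^5-z^2)a_2^2=0,\\
(z^3-z^4)a_0+(z-z^5)a_1+(z^2-z^3)a_2=0.
\end{gather*}
They force $a_0a_2\ne0$, so (1) gives $a_0+za_1+z^2a_2=0$. The second equation now gives $a_0=-z^3a_2$. The first then reads $z^6=z^2$, a contradiction.

\subsubsection*{Case (d), $g$ odd}
Suppose first that $a_0=a_2=0$, so $a_1\neq0$. Then (2b) and $(3\mathrm a')$ give $c_3=c_6=0$. Arrange $d_6=0$. Equations $(3\mathrm b')$, (2c), $(3\mathrm c')$ give $c_5=c_4=d_3=0$, and $(3\mathrm e')$, $(1')$ give $g=0$.

Passing to the opposite algebra if necessary, we may thus assume $a_0=1$. Arrange $c_3=0$. Equations (2a), (2b), $(3\mathrm a')$, $(3\mathrm d')$ give
$$c_6=0,\qquad c_5=-z^4a_2c_4,\qquad d_3=-z^5a_2d_6,\qquad d_5=-z^6a_2d_4.$$
The equations $(3\mathrm b')$, $(3\mathrm c')$, $(1')$, (2c), $(3\mathrm e')$ are then
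\begin{align}
&zd_4+(z^6a_1-z^5a_2^2)d_6=a_2c_4,\label{o1}\\
&z^4a_2^2d_4+(z^5a_1a_2-z^6)d_6=z^3c_4,\label{o2}\\
&(1-a_2)d_4+z^2(1-z^2a_2)d_6=0,\label{o3}\\
&c_4(1-za_2)(z^4+za_1+z^5a_2)=0,\label{o4}\\
&a_1(1-z^4a_2)d_4=0.\notag
\end{align}
The last equation leaves three possibilities.
\begin{itemize}
\item $d_4=0$. Then $d_6\ne0$, and \eqref{o3} gives $a_2=z^5$. Equations \eqref{o1} and \eqref{o2} give $a_1=0$ and $c_4\ne0$. This contradicts \eqref{o4}.
\item $a_1=0$ and $d_4\ne0$. Eliminating $c_4$ and $d_6$ from \eqref{o1}--\eqref{o3} gives $(1-a_2)(1+a_2^2)=0$. So $c_4=0$ by \eqref{o4}. Then \eqref{o1} and \eqref{o2} give $a_2^4=z^5$, a contradiction.
\item $a_2=z^3$. Equations \eqref{o1} and \eqref{o2} give $c_4=0$ and $d_4=(z^3-z^5a_1)d_6$. Then \eqref{o3} gives $a_1=-z-z^2$, and $A\cong\mathcal X_3$.
\end{itemize}
The only solution found has $a_0a_2\neq0$, so nothing was lost in passing to the opposite algebra.

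\begin{proof}[Proof of the first part of Theorem \ref{T2}]
By Proposition \ref{red} and Lemma \ref{cyc}, we may assume that $(f,g)$ is $z$-cyclic, and that $z=1$ or $A$ has a non-scalar automorphism. If $z\ne1$, then by Subsection \ref{znot1} either $A$ is in (II) or it is $\mathbb Z^2$-graded. In the latter case a further twist gives $z=1$. For $z=1$, Subsections \ref{nonrev} and \ref{rev} show that $A$ is in (I).
\end{proof}

\section{Properties of the algebras}

The pairs in (I) are $1$-cyclic and those in (II) are $z$-cyclic, by the equations of Section 3. The next proposition completes the proof of Theorem \ref{T2}.

\begin{proposition}\label{good}
Every algebra in {\rm(I)} and {\rm(II)} is good and of type $(12221)$.
\end{proposition}
\begin{proof}
For $\mathcal B_2,\mathcal B_4,\mathcal C,\mathcal E,\mathcal X_1,\mathcal X_2,\mathcal X_4$, take leading forms for the degree in $x$. For $\mathcal F$ and $\mathcal X_3$, use the degree in $y$. Up to a twist and the interchange of $x$ and $y$, the result is a pair from (G6). So Theorem \ref{T1}(2) applies.

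\emph{Family $\mathcal A$.} As $w$ varies, the pairs $(\partial_xw,[x,\partial_yw])$ form an irreducible family. It contains the pair from (G6) with $f=[y,[y,x]]$. The element $\partial_yw$ is central, with quotient $J(w)$. Apply (G5) and Proposition \ref{crit}(3).

\emph{Family $\mathcal D$.} This family is irreducible, and its member $A^\circ$ with $a=b=c=d=0$ is in (G6). The element $y^2$ is central in every member, and $C=A^\circ/(y^2)$ is good by (G1). It maps onto the associated graded algebra of $A/(y^2)$ for the degree in $y$. Apply Proposition \ref{crit}(3).

\emph{Family $\mathcal B_3$.} The member with $c=1$ lies in $\mathcal A$, with $\partial_yw=xy^2+yxy+y^2x$. Indeed, the entries $x^2$, $y^2$, $xy+yx$ of $H$ have no common zero. So $H_A\ge1/p$ for all $c$. The elements $y^3=-x^3$ and
$$\Theta=c\,xyxy-y^2x^2=c\,yxyx-x^2y^2$$
are central in $A$. Put $R=A/(y^3,\Theta)$. In $R$ we have $x^3=y^3=0$, and we set
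$$u=x^2y^2=c\,yxyx,\qquad v=y^2x^2=c\,xyxy,\qquad q_1=xyx,\qquad q_2=xy^2.$$
These relations give
$$xu=y^2u=uy=ux^2=0,\qquad x^2yu=c\,uq_1,\qquad c\,yxyu=uq_2,\qquad q_1q_2=c\,q_2q_1.$$
Hence $RuR$ is spanned by the elements $m\,uq_2^jq_1^l\,m'$, where $m\in\{1,y,xy\}$ and $m'\in\{1,x,xy\}$. It is therefore finitely generated on each side, and $H_{RuR}\le t^4/(1-t)^2$. Since $uv=uxv=uxyv=0$, we also have $uRv=0$. The same statements hold with $u$ and $v$ interchanged.

In the monomial algebra $R/(u,v)$, a word of length at least $3$ has at most one nonzero extension by a letter on the right. So its Hilbert series is at most $1+2t+4t^2+6t^3/(1-t)$. Altogether $H_R\le(1+t^2)/(1-t)^2$, and
$$H_A\le\frac{H_R}{(1-t^3)(1-t^4)}\le\frac1p.$$
Equality follows, so $y^3,\Theta$ is a regular sequence. By Proposition \ref{crit}(1), $A$ is Artin-Schelter regular.

A diagonal twist of $R/(v)$ changes $c$ to $1$. For $c=1$, the elements $x^2y+xyx+yx^2$ and $xy^2+yxy+y^2x$ are central in $R/(v)$. The quotient by them is spanned by the words $y^j(xy)^lx^m$ with $j,m\le2$ and $l\le1$. So, for every $c\neq0$, the algebra $R/(v)$ has two normal elements with a finite-dimensional quotient. Hence it is strongly noetherian and has enough normal elements, and the same holds for $R/(u)$.

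The ideal $RuR$ is a finitely generated $R/(v)$-module on each side, so $R$ is strongly noetherian. Every prime ideal of $R$ contains $u$ or $v$, so $R$ has enough normal elements. Both properties pass to $A$. By (G3) and (G4), $A$ is a good domain.

\emph{Family $\mathcal B_1$.} The pairs $(\partial_xw,[x,y^3])$ form an irreducible family containing $\mathcal B_1$ and $\mathcal B_2$. The element $y^3$ is central, and
$$[x,f]\equiv a[x^2,y^2]+b(xyxy-yxyx)\pmod{(y^3)}.$$
Let $A'$ be the member of $\mathcal B_3$ with parameter $b/a$. Then $C=A'/(y^3)$ is good, and it maps onto the associated graded algebra of $A/(y^3)$ for the degree in $x$. Apply Proposition \ref{crit}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) This follows from Proposition \ref{good}, since twisting preserves goodness and global dimension.

(2) By \eqref{W}, $\mu$ is defined over the given subfield. If it is scalar, then $\mu=1$ by Lemma \ref{cyc}. Otherwise it is a non-scalar automorphism.

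(3) For $\mathcal X_4$ we have $\bar f=(1-z^5)(1-z^6)xy^2\ne0$, so every automorphism is diagonal. The components $g_s$ and $(xy-zyx)^2$ of $g$ are independent modulo $fV+Vf$ and have different degrees in $x$, namely $3$ and $2$. So every automorphism is scalar. Twisting by a scalar does not change the algebra, and $\mu=z\ne1$.
\end{proof}

\begin{remark}
For the algebras not covered by Theorem \ref{T2}, Theorem \ref{T1} still reduces the classification to the system of Section 3 with $z\ne1$. It remains to solve that system without a symmetry, and to decide which of its solutions are regular.
\end{remark}

\end{document}
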